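\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}\def\G{{\mathbb G}}\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}\def\Gg{{\rm G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Fano and weak Fano bundles of rank two]{Fano and weak Fano bundles of rank two on manifolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

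\begin{abstract}
We classify the rank two Fano bundles $\cE$ on Fano manifolds of Picard number one for which $c_2(\cE)$ is proportional to the square of the ample generator, with no assumption on the fourth cohomology group. We then allow $-K_{\P(\cE)}$ to be merely nef. Among other things, we show that $\cE$ splits if the base is a complete intersection of dimension at least $6$, or has $b_4=1$ and dimension at least $30$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Indecomposable vector bundles of rank two are expected to be very rare on manifolds of large dimension whose cohomology looks, in low degrees, like that of a projective space. This is out of reach in general, but it can be tested on bundles $\cE$ for which Mori theory applies to $\P(\cE)$. One says that $\cE$ is a {\it Fano bundle} if $-K_{\P(\cE)}$ is ample and, following Langer \cite{La}, a {\it weak Fano bundle} if this divisor is nef and big.

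Extending earlier work on projective spaces and quadrics (see \cite{APW}), Mu\~noz, Occhetta and Sol\'a Conde \cite[Theorem 1.1]{MOS2} found all the indecomposable rank two Fano bundles on Fano manifolds $X$ with $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$. Their list consists of ten types with $\dim X\le 3$ and of the types (P4), (P5), (C4), (C5) below. Watanabe \cite{W} removed the hypothesis on $H^4$ when $\P(\cE)$ has a second smooth $\P^1$-fibration. Weak Fano bundles of rank two have been classified on projective spaces by Yasutake \cite{Y}, on Fano threefolds of Picard number one by Fukuoka, Hara and Ishikawa \cite{FHI}, and on quadrics of dimension at least four by Takahashi \cite{T1,T2}.

In this paper we weaken both hypotheses of the theorem of \cite{MOS2}. Let $H_X$ be the ample generator of $\Pic(X)$. Instead of $H^4(X,\Z)\cong\Z$ we only ask that
\begin{equation}\tag{$*$}\label{eq:star}
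c_2(\cE)\in\Q\cdot H_X^2\quad\mbox{in }H^4(X,\Q).
\end{equation}
This condition is invariant under twists, and automatic if $b_4(X)=1$. The universal bundles on Grassmannians show that the dimension is unbounded without it.

\begin{thm}\label{thm:fano}
Let $X$ be a Fano manifold of Picard number one and dimension $n\geq 2$, and let $\cE$ be an indecomposable rank two Fano bundle on $X$ satisfying \eqref{eq:star}. If $n\le 3$, then $(X,\cE)$ appears in \cite[Theorem 1.1]{MOS2}. If $n\geq 4$ then, up to a twist, $\cE$ is one of the following:
\begin{itemize}
\item[(P4)] a Cayley bundle on $\Q^5$;
\item[(P5)] the universal quotient bundle on $K(\Gg_2)\subset\G(1,6)$;
\item[(C4-5)] the pull-back of {\rm (P4)}, resp. {\rm (P5)}, to a double cover branched along a smooth quadric section;
\item[(D4-5)] the restriction of {\rm (P4)}, resp. {\rm (P5)}, to a smooth hyperplane section.
\end{itemize}
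\end{thm}

The two additional pairs are known: (D4) occurs in \cite{APW}, and (D5) is met in \cite[Section 4]{MOS2}, where it is set aside because its base has $b_4=2$. The content of the theorem is that there are no others.

Our second result shows that, in a wide range of cases, the list does not grow when ampleness is replaced by nefness.

\begin{thm}\label{thm:nef}
Let $X$ be a Fano manifold of Picard number one, index $i$ and dimension $n\geq 4$, and let $\cE$ be an indecomposable rank two bundle on $X$ satisfying \eqref{eq:star}. Assume that $-K_{\P(\cE)}$ is nef and not ample. Then:
\begin{enumerate}
\item the pseudoindex of $X$ is at most $11$;
\item if $X$ contains a line, then $i-c_1(\cE)$ is even;
\item if $c_2(\cE)\in\Z\cdot H_X^2$, then either $n=4$, or $n=5$ and $-K_{\P(\cE)}$ is not big;
\item if $b_4(X)=1$, then $n\le 29$.
\end{enumerate}
\end{thm}

Both cases in (3) occur (Example \ref{ex:all}). The two theorems together give:

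\begin{cor}\label{cor:split}
Let $X$ be a Fano manifold of dimension $n$ with $b_2=b_4=1$. Suppose that $n\geq30$, or that $X$ has pseudoindex at least $12$, or that $n\geq 6$ and $H_X^2$ generates $H^4(X,\Z)$. Then every rank two bundle $\cE$ on $X$ with $-K_{\P(\cE)}$ nef is a direct sum of line bundles.

Moreover, the only indecomposable rank two weak Fano bundles on smooth Fano complete intersections of dimension at least five are {\rm (P4)} and {\rm (C4)}.
\end{cor}

One would like to know that for $b_2=b_4=1$ and $n\geq4$ every indecomposable rank two weak Fano bundle is Fano. We have not been able to prove this in full: the pairs satisfying all four conclusions of Theorem \ref{thm:nef} are left open.

Section \ref{sec:setup} sets up the intersection theory of $\P(\cE)$. The idea of expressing it through arguments of complex numbers comes from \cite{MOS1,MOS2}, as does the division of Fano bundles into three types. Section \ref{sec:ex} contains the examples, and Theorem \ref{thm:fano} is proved in Sections \ref{sec:div} and \ref{sec:conic}. In Section \ref{sec:jump} we obtain a constraint on the splitting types of $\cE$ along an unsplit family of rational curves. Theorem \ref{thm:nef} is proved in Section \ref{sec:nef}.

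\subsection{Notation}
The base field is $\C$ and projectivizations are in the sense of Grothendieck. We write $\Q^m$ for the smooth $m$-dimensional quadric, $\G(1,m)$ for the Grassmannian of lines in $\P^m$, $\cQ$ for its rank two universal quotient bundle, and $\G(1,m)_M$ for the variety of lines contained in $M\subset\P^m$.

The adjoint variety $K(\Gg_2)\subset\G(1,6)_{\Q^5}$ has dimension $5$, index $3$ and degree $18$, and is the only Fano manifold of Picard number one with these invariants \cite{Mu,Me}. Its variety of lines is $\Q^5$, on which $\cQ$ is a twist of a Cayley bundle and has determinant $\cO(3)$; see \cite{O} and \cite[1.1]{MOS2}.

A {\it line} on $X$ is a rational curve of $H_X$-degree one. The {\it pseudoindex} is the least anticanonical degree of a rational curve. If $\cE$ has splitting type $(a,b)$ on a rational curve, we call $|a-b|$ its {\it gap} on that curve.

\section{Setup and preliminary results}\label{sec:setup}

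\begin{ass}\label{ass:setup}
From now on $X$ is a Fano manifold of Picard number one and dimension $n\geq2$, and $\cE$ is an indecomposable rank two bundle satisfying \eqref{eq:star}, such that $Y:=\P(\cE)$ has nef anticanonical divisor.
\end{ass}

Set $N:=n+1$, and define $i,c_1\in\Z$ and $\Delta\in\Q$ by
$$-K_X=iH_X,\qquad c_1(\cE)=c_1H_X,\qquad c_1(\cE)^2-4c_2(\cE)=\Delta H_X^2.$$
Let $\pi:Y\to X$ be the projection, $f$ a fiber, $L$ the tautological divisor and $H:=\pi^*H_X$. The class $\xi:=2L-c_1H$ satisfies $\xi^2=\Delta H^2$, and $A:=-K_Y=\xi+iH$. Let $\tau\le i$ be the number for which $\xi+\tau H$ is nef and not ample. On a rational curve of $H_X$-degree $\mu$ the gap is at most $\mu\tau$, since $\xi$ has degree minus the gap on a minimal section.

Define $P_k\in\Z[x]$ by $P_0=0$, $P_1=1$, $P_{k+1}=P_k-xP_{k-1}$. For $k\geq1$ one has $P_k(0)=1$ and $P_k(1/4)=k/2^{k-1}$. If $D=\xi+tH$, then
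\begin{equation}\label{eq:quad}
D^2=2tDH-(t^2-\Delta)H^2,
\end{equation}
so that for $t\neq0$
\begin{equation}\label{eq:P}
D^kH^{N-k}=2(2t)^{k-1}P_k\Big(\frac{t^2-\Delta}{4t^2}\Big)H_X^n.
\end{equation}

\begin{prop}\label{prop:delta}
Under Assumptions \ref{ass:setup}, $\Delta<0$.
\end{prop}

\begin{proof}
Suppose $\Delta\geq0$. By Bogomolov's inequality and \cite[Lemma 2.5]{MOS1}, $\cE$ is not semistable. Let $\beta$ be minimal with $H^0(\cE(\beta))\neq0$, so that $\rho:=c_1+2\beta<0$. A nonzero section of $\cE(\beta)$ vanishes on a subscheme $Z$ of codimension two, nonempty because $\cE$ is indecomposable. Its class is $(\rho^2-\Delta)H_X^2/4$, hence $\Delta<\rho^2$. The corresponding divisor $D\equiv(\xi+\rho H)/2$ is the blow-up of $X$ along $Z$. If $G$ is its exceptional divisor, then
$$\xi_{|D}=\rho H-2G,\qquad A_{|D}=(i+\rho)H-2G.$$
As $A$ is nef, $i+\rho>0$.

Let $y\in D\setminus G$, and let $C\subset D$ be a rational curve through $y$ of least degree with respect to an ample divisor. The hypersurface $D$ is smooth at $y$. If $-K_D\cdot C\geq3$, then the deformations of $C$ through $y$ sweep out a surface, on which all curves are numerically proportional to $C$ (\cite[II.1.3, II.4.21]{K1}). On this surface $H$ is ample and $\xi\equiv\lambda H$ with $\lambda\le\rho$. This gives $\Delta=\lambda^2\geq\rho^2$, which is false. Therefore
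$$4\geq-2K_D\cdot C=A\cdot C+(i-\rho)H\cdot C.$$
It follows that $H\cdot C=1$, $\rho=-1$ and $i\in\{2,3\}$.

Thus $X$ is covered by lines, and any two points are joined by a chain of lines (\cite[IV.4.14]{K1}). Some line therefore meets $Z$ without being contained in it. Its strict transform has $A$-degree at most $i-3$, so $i=3$.

Now $A\cdot C=0$ for every $y$, hence $A^nD=0$. As $2D=A-4H$, formula \eqref{eq:P} shows that $x=(9-\Delta)/36\in(2/9,1/4]$ is a root of $3P_N-2P_{N-1}$. This integral polynomial has constant term $1$, so $1/x\in\Z$. Hence $x=1/4$ and $\Delta=0$, and the equation gives $N=4$. Then $X=\Q^3$ and $Z$ has degree $1/2$, which is absurd.
\end{proof}

The substitution $\xi\mapsto\sqrt\Delta$, $H\mapsto1$, with $\im\sqrt\Delta>0$, identifies each graded piece of positive degree of $\R[\xi,H]/(\xi^2-\Delta H^2)$ with $\C$. We may thus speak of the {\it argument} of a nonzero homogeneous element. In degree $N$ the intersection number is a positive multiple of the imaginary part. We set
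$$\theta:=\arg(\tau+\sqrt\Delta).$$

\begin{lem}[cf. \cite{MOS1}]\label{lem:arg}
\begin{enumerate}
\item No nonzero class $D\in N^1(Y)_\R$ is numerically trivial on a surface of $Y$.
\item $N\theta\le\pi$, with equality if and only if $\xi+\tau H$ is not big. If equality holds and $\tau\in\Q$, then $N\in\{3,4,6\}$.
\item If $A$ is big and not ample, then some irreducible subvariety $S\subset Y$ of codimension two is covered by curves of $A$-degree zero.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\C$ is a field, the square of an ample class is divisible by $D$, which gives (1). Nefness gives $\sin k\theta\geq0$ for all $k\le N$, whence $N\theta\le\pi$. If equality holds and $\tau\in\Q$, then $\cos(2\pi/N)$ is rational. This proves (2).

In (3), the anticanonical contraction contracts a rational curve \cite{Ka}, which moves in a family of dimension at least $N-3$. By (1), each fiber contains only finitely many curves, so a subfamily of dimension $N-3$ sweeps out the required subvariety.
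\end{proof}

When $\tau\in\Q$ we write, with $p,q$ coprime positive integers,
$$x:=\frac{\tau^2-\Delta}{4\tau^2}=\frac1{4\cos^2\theta}=\frac qp,\qquad \ell_k:=p^{\lfloor(k-1)/2\rfloor}P_k(x).$$
The $\ell_k$ form a Lehmer sequence.

\begin{lem}\label{lem:lehmer}
For $k\geq3$, $\ell_k$ is an integer prime to $q\ell_{k-1}\ell_{k-2}$. If $N\geq5$ and $N\theta<\pi$, then
$$q>\frac1{4\sin^2(\pi/N)},\qquad \ell_{N-2}>q^{\lfloor(N-3)/2\rfloor}.$$
\end{lem}

\begin{proof}
We have $\ell_1=\ell_2=1$, and $\ell_{k+1}$ equals $p\ell_k-q\ell_{k-1}$ for $k$ even and $\ell_k-q\ell_{k-1}$ for $k$ odd. Hence $\ell_k$ is prime to $q$, and also to $p$ if $k$ is odd. The first assertion follows by induction.

The bound on $q$ comes from $4\sin^2\theta=(4q-p)/q\geq1/q$. Finally, $\ell_k/q^{\lfloor(k-1)/2\rfloor}$ equals $\sin k\theta/\sin\theta$ for $k$ odd and $\sin k\theta/\sin2\theta$ for $k$ even, and $\sin(N-2)\theta>\sin2\theta>\sin\theta$.
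\end{proof}

\subsection{The second contraction of a Fano bundle}\label{ssec:fano}
If $n\le3$ then $H^4(X,\Z)\cong\Z$, so that \cite{MOS2} applies. Assume then that $A$ is ample and $n\geq4$, and let $\pi':Y\to X'$ be the second extremal contraction. Its fibers have dimension at most one by Lemma \ref{lem:arg}. By \cite[Theorem 1.2]{Wi}, $X'$ is smooth and $\pi'$ is
\begin{itemize}
\item[(P)] a smooth $\P^1$-fibration, or
\item[(D)] the blow-up of a smooth subvariety of codimension two, or
\item[(C)] a conic bundle with singular fibers.
\end{itemize}
In case (P), $Y$ is the complete flag manifold of $\Gg_2$ by \cite[Theorem 1.1]{W}, and we get (P4) or (P5).

In the other two cases there is a curve $f'$, contracted by $\pi'$, with $A\cdot f'=1$. The manifold $X'$ is uniruled of Picard number one, hence Fano. Let $i'$ be its index and $H'$ the pull-back of its ample generator $H_{X'}$, and set
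$$\mu:=H\cdot f',\qquad\nu:=i\mu-1,\qquad\nu':=i'\mu-2,\qquad M:=\nu\nu'.$$
The classes $A,H'$ form a basis of $\Pic(Y)$, while $A,H$ span a subgroup of index two. Hence $H=\mu A-2H'$, and $\mu$ is odd because $H$ is primitive. It follows that $H'\cdot f=\mu$, $\tau=\nu/\mu$, and
\begin{equation}\label{eq:H'}
H'^2=\nu HH'-\nu^2xH^2,\qquad H'^kH^{N-k}=\mu\nu^{k-1}P_k(x)H_X^n.
\end{equation}
If $\mu=1$ we twist $\cE$ so that $L=H'$. If in addition $H_{X'}$ is very ample, we obtain a finite morphism
$$\psi:X\to\G(1,m)_{X'},\qquad\psi^*\cQ\cong\cE,\qquad c_1(\cE)=\nu H_X.$$

\section{Examples}\label{sec:ex}

\begin{ex}\label{ex:all}
Let $(X_1,\cE_1)$ be (P4) or (P5). The anticanonical divisor of the flag manifold $\P(\cE_1)$ is $2H_1+2H_1'$, where $H_1,H_1'$ define its two fibrations. Let $\psi:X\to X_1$ be a finite morphism with $K_X=\psi^*(K_{X_1}+kH_{X_1})$, and let $\cE:=\psi^*\cE_1$. Then $\cE$ satisfies \eqref{eq:star} with $\Delta<0$, so it is indecomposable, and $A$ is the pull-back of $(2-k)H_1+2H_1'$.

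a) For $k=1$ we see that (C4), (C5), (D4) and (D5) are Fano bundles.

b) If $X$ is a double cover branched along a smooth quartic section, then $n=5$, $k=2$, and $A$ is nef and not big.

c) If $X$ is a smooth quadric section, then $n=4$, $k=2$, and $A$ is nef and big. Write the second fibration as $\P(\cE_1')$, with tautological class $H_1$. Some of its fibers lie in $Y$, because $c_3(S^2\cE_1')\neq0$. Hence $A$ is not ample.

When $X_1=\Q^5$, all these bundles have $c_2(\cE)\in\Z\cdot H_X^2$.
\end{ex}

The next lemma recognizes the examples coming from $K(\Gg_2)$.

\begin{lem}\label{lem:spinor}
In the situation of Section \ref{ssec:fano}, assume that $\mu=\nu=1$, $x=1/3$ and $X'=\Q^5$. Then $\psi$ factors through a copy of $K(\Gg_2)\subset\G(1,6)_{\Q^5}$.
\end{lem}

\begin{proof}
The flags (line, plane) in $\Q^5$ form the projectivization of a globally generated rank two bundle $\cV$ on $\G(1,6)_{\Q^5}$, whose space of sections is the $8$-dimensional spin representation. If $e_1,e_2$ are the Chern roots of $\cQ$, those of $\cV$ are $(e_1+e_2\pm e_3)/2$, where $e_1^2+e_2^2+e_3^2=0$. Thus $c_1(\cV)=c_1(\cQ)$ and $2c_2(\cV)=c_1(\cQ)^2-c_2(\cQ)$. Since $c_2(\cE)=H_X^2/3$, the bundles $\psi^*\cV$ and $\cE$ have the same rational Chern classes.

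Both are nef with determinant $H_X$, and $i=2$. By Kodaira vanishing on their projectivizations they have no higher cohomology. Hence $h^0(\psi^*\cV)=h^0(\cE)=7$, and some nonzero spinor vanishes on $\psi(X)$.

The group ${\rm Spin}(7)$ has two orbits on the projective space of spinors. A pure spinor vanishes exactly on the lines meeting a plane $\Pi\subset\Q^5$. This case is impossible, because $\pi'^{-1}(\Pi)$ has dimension at most $3$ and cannot dominate $X$. A spinor in the open orbit is fixed by a copy of $\Gg_2$ and vanishes on a smooth invariant fivefold, which is the closed orbit $K(\Gg_2)$.
\end{proof}

\section{Fano bundles with a divisorial contraction}\label{sec:div}

Let $(X,\cE)$ be of type (D), with $n\geq4$. Denote by $Z\subset X'$ the center of the blow-up and by $E=i'H'-A$ the exceptional divisor, so that $\mu E=\nu'H'-H$. By \eqref{eq:H'}, the equality $H'^nE=0$ reads
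\begin{equation}\label{eq:D}
MP_N(x)=P_{N-1}(x),
\end{equation}
that is, $(M-1)\ell_N=q\ell_{N-2}$. As $H'$ is big, $\ell_N>0$, and Lemma \ref{lem:lehmer} gives
\begin{equation}\label{eq:unit}
\ell_N=1,\qquad M=1+q\ell_{N-2}.
\end{equation}
As in \cite{MOS2}, we first determine $\mu$ by a congruence.

\begin{lem}
For a pair of type {\rm (D)}, $\mu=1$.
\end{lem}

\begin{proof}
Restrict classes to $E$ and push them forward to $Z$. This sends $H'^2$ to $0$, $HH'$ to $\mu H'$, and, by \eqref{eq:H'}, $H^2$ to $\mu H'/(\nu x)$. It also sends $E^2$ to $-c_1(N_{Z/X'})$. Therefore
$$c_1(N_{Z/X'})=\frac{2M-1/x}{\mu\nu}\,H'_{|Z}\quad\mbox{in }H^2(Z,\Q).$$
Pull this integral class back to $E$ and push it forward to $X$. Since $\pi_*(EH')=(M-1)H_X$, we find that $(M-1)(2M-p/q)\in\mu\nu\Z$.

Now work modulo a prime divisor of $\mu$, which is odd. We have $M\equiv2$, and $q$ is invertible by \eqref{eq:unit}, so $x\equiv1/4$. Then \eqref{eq:D} becomes $N\equiv N-1$, a contradiction.
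\end{proof}

\begin{prop}\label{prop:D}
A pair of type {\rm (D)} with $n\geq4$ is {\rm (D4)} or {\rm (D5)}.
\end{prop}

\begin{proof}
By Kobayashi--Ochiai, $\nu=i-1$ and $\nu'=i'-2$ are at most $n$. So \eqref{eq:unit} and Lemma \ref{lem:lehmer} give $q^{\lfloor n/2\rfloor}<n^2$. This is impossible for $n\geq8$, where $q\geq3$.

For $n=5,6,7$ we have $3q<p<4q$. The numbers $\ell_6$ and $\ell_8$ are divisible by $p-q>1$ and $p-2q>1$ respectively, which rules out $n=5,7$. If $n=6$ then $q\le3$, so $(p,q)$ is $(7,2)$, $(10,3)$ or $(11,3)$. But then $\ell_7=p^3-5p^2q+6pq^2-q^3$ is $13$, $13$ or $83$.

Thus $n=4$, $q\le3$, $p>2q$ and $\ell_5=p^2-3pq+q^2=1$, so that $(p,q)$ is $(3,1)$ or $(8,3)$. In the second case $M=16$, hence $X=\P^4$ and $X'=\P^5$, whereas \eqref{eq:H'} gives $H'^5=4$. Consequently $x=1/3$, $M=3$ and $H_{X'}^5=\nu^4H_X^4/9$.

If $\nu=3$, then $X=\Q^4$, and $X'$ has index $3$ and degree $18$. So $X'=K(\Gg_2)$, and $\psi$ maps $X$ to $X_1:=\Q^5$. If $\nu=1$, then $X'=\Q^5$ and $H_X^4=18$, and $\psi$ maps $X$ to $X_1:=K(\Gg_2)$ by Lemma \ref{lem:spinor}.

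In both cases $\psi^*H_{X_1}=H_X$ and $H_X^4=H_{X_1}^5$. Hence $\psi$ is the normalization of a hyperplane section $X_0$ of $X_1$. Since $K_X=\psi^*K_{X_0}$, the conductor is trivial and $X\cong X_0$.
\end{proof}

\section{Fano bundles with a conic bundle structure}\label{sec:conic}

Let $(X,\cE)$ be of type (C), with $n\geq4$. Lemma \ref{lem:arg} gives $n=5$ and $x=1/3$. The discriminant of $\pi'$ has class $\delta H_{X'}$ with $\delta>0$, and $\pi'_*A^2=(4i'-\delta)H_{X'}$, as one sees over a general curve. On the other hand $\mu A=H+2H'$ and $\pi'_*H=2\mu$, so \eqref{eq:H'} yields
$$4i'-\delta=\frac{6+8\nu}{\mu\nu}.$$
As $\nu\equiv-1$ modulo the odd number $\mu$, we get $\mu=1$. Moreover $\nu=i-1$ divides $6$, so $\nu\le3$, and $\delta=(4M-6)/\nu$, so $M\geq2$. Computing $HH'^5$ in two ways gives
\begin{equation}\label{eq:deg}
H_X^5=18\,H_{X'}^5/\nu^4.
\end{equation}

\begin{lem}\label{lem:table}
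The invariants of the pair are given by one of the following rows:
$$\begin{array}{|c|c|c|c|c|}\hline
\nu&i&H_X^5&i'&H_{X'}^5\\\hline\hline
3&4&4&3&18\\\hline
2&3&18&3&16\\\hline
1&2&72&4&4\\\hline
1&2&36&5&2\\\hline
\end{array}$$
\end{lem}

\begin{proof}
Put $v:=\nu(y+1)$. By Riemann--Roch, $\chi(X',yH_{X'})=\chi(X,S^y\cE)$ is
$$\int_X e^{(v+1)H_X/2}\sinh\Big(v\sqrt{-1/3}\,H_X/2\Big)\frac{\hat A(X)}{\sinh(\sqrt\Delta H_X/2)}.$$
The last factor has terms of odd degree only. So this polynomial is a linear combination of the imaginary parts of $(v+1+v\sqrt{-1/3})^k$ for $k=6,4,2$. Up to constants, these are $v(v+1)$ times
$$16v^3+44v^2+36v+9,\qquad2v^2+6v+3,\qquad1.$$
Hence the Hilbert polynomial of $X'$ is a nonzero multiple of
$$v(v+1)(v^3+a_1v^2+a_2v+a_3),\qquad\mbox{with }a_2-3a_1=-6.$$
By Serre duality on $X'$, its five roots are permuted by $v\mapsto-M-v$.

If $M\geq3$, the roots of the cubic factor must be $-M$, $1-M$ and $-M/2$. The relation becomes $2M^2-9M+9=0$, so $M=3$ and the cubic is $(v+3)(v+2)(v+3/2)$. If $M=2$, the cubic has the root $-2$ and $a_1=4$, so it is $(v+2)(v^2+2v+2)$.

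In each case $\nu$ divides $M=\nu(i'-2)$, and the Hilbert polynomial takes the value $1$ at $v=\nu$. This determines $H_{X'}^5$, and \eqref{eq:deg} gives $H_X^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
By Section \ref{ssec:fano} and Proposition \ref{prop:D}, only the four rows of Lemma \ref{lem:table} remain. In the first two, $X$ is an intersection of two quadrics \cite{Fu} or $K(\Gg_2)$. Then $H^4(X,\Z)\cong\Z$, and \cite[Theorem 1.1]{MOS2} applies.

In the third row $X'$ is a smooth intersection of two quadrics in $\P^7$. Its variety of lines is a smooth sixfold with Picard group $\Z$, being the moduli space of rank two bundles with fixed odd determinant on a curve of genus three \cite{DR,Ra}. Its class in $\G(1,7)$ is $16c_1(\cQ)^2c_2(\cQ)^2$, so it has degree $16\cdot14=224$. As $224=2^5\cdot7$ has no sixth power factor, the Pl\"ucker class generates the Picard group. Therefore the degree of every divisor is a multiple of $224$. But $\psi_*X$ has degree $72$, a contradiction.

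In the last row $X'=\Q^5$, and Lemma \ref{lem:spinor} provides a finite morphism $X\to K(\Gg_2)$ of degree $36/18=2$. Since $i=2$, it is branched along a quadric section. This is (C5).
\end{proof}

\section{Jumping curves in unsplit families}\label{sec:jump}

\begin{notn}\label{notn:U}
Consider an unsplit family of rational curves in $X$. From now on $\mu$ denotes their $H_X$-degree, and we assume that $\iota:=i\mu\geq3$; recall that $\iota\le N$. The family has dimension at least $n+\iota-3$, with equality if it dominates $X$. Take a subfamily of this dimension. After a generically finite base change we obtain a $\P^1$-bundle $u:\cU\to\cM$, with a section, over a projective manifold. Let $\ev:\cU\to X$ be the evaluation and $e:=\dim\cU=N+\iota-3$. Set
$$h_1:=\ev^*H_X/\mu,\qquad\eta:=-K_{\cU/\cM},\qquad h_2:=h_1-\eta,\qquad\sigma:=h_1+h_2.$$
The classes $\sigma$ and $\eta^2$ come from $\cM$. In fact $\sigma=u^*u_*h_1^2$ comes from a positive multiple of the Chow polarization, which is nef and big on $\cM$. The involution $\alpha\mapsto\bar\alpha$ of $H^*(\cU,\C)$ over $H^*(\cM,\C)$ given by $\eta\mapsto-\eta$ exchanges $h_1$ and $h_2$ and changes the sign of $\int_\cU$.

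Let $T\geq 0$ be an integer, congruent to $c_1\mu$ modulo $2$, which bounds the gaps of $\cE$ on the family. We put
$$I:=\{-T,-T+2,\dots,T\},\qquad s:=\mu\sqrt\Delta,\qquad\theta_t:=\arg(t+s).$$
\end{notn}

For $T=0,1$ and lines in $\P^2$, formula \eqref{eq:c} below gives the numbers of jumping lines found by Barth \cite{B} and Hulek \cite{H}. It is also an analogue of Ran's product formula for multisecant lines \cite{R}.

\begin{lem}\label{lem:product}
In $H^*(\cU,\C)$ we have $\prod_{t\in I}(s\sigma-t\eta)=0$.
\end{lem}

\begin{proof}
Let $\cF$ be a twist of $\ev^*\cE$ of degree $T-2$ on the fibers of $u$. Its summands on every fiber have degree at least $-1$. So $R^1u_*\cF=0$, the sheaf $u_*\cF$ is locally free of rank $T$, and $c_{T+1}(u_*\cF)=0$. Formally $u^*u_*\alpha=(\alpha-\bar\alpha)/\eta$. By Grothendieck--Riemann--Roch, $u^*\ch(u_*\cF)$ is thus the product of the exponential of a divisor class and
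$$\Psi:=\frac{e^{T\eta/4}(e^{sh_1/2}+e^{-sh_1/2})-e^{-T\eta/4}(e^{sh_2/2}+e^{-sh_2/2})}{e^{\eta/2}-e^{-\eta/2}}.$$
Twisting a class of rank $T$ does not change its $(T+1)$-th Chern class. It is then enough to show that the $(T+1)$-th Chern class $c$ of $\Psi$, as a polynomial in independent variables $s,h_1,h_2$, is
\begin{equation}\label{eq:c}
c=\frac1{4^{T+1}(T+1)!}\prod_{t\in I}(s-t)(s\sigma-t\eta).
\end{equation}
Indeed, our $s$ is not real, so the factors $s-t$ can be cancelled.

Let $t\in I$, and suppose that $s=t$ or $s\sigma=t\eta$. The numerator of $\Psi$ is then a sum of two differences $e^a-e^b$, with $a-b=\frac{T+t}2\eta$ and $a-b=\frac{T-t}2\eta$. So $\Psi$ is a sum of $T$ exponentials, and $c=0$. Hence the product in \eqref{eq:c} divides $c$; for the factor $s^2\sigma$ given by $t=0$, note that $c$ is even in $s$.

The part of degree $k$ of $\Psi$ has degree at most $k+1$ in $s$, and the part of degree one is $s^2\sigma/4$. So the leading term of $c$ with respect to $s$ is $(s^2\sigma/4)^{T+1}/(T+1)!$, and \eqref{eq:c} follows.
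\end{proof}

\begin{prop}\label{prop:F}
The integer $r:=T+2-\iota$ is nonnegative, and there are real numbers $a_0,\dots,a_r$, not all zero, such that
$$F(\vartheta):=\sum_{j=0}^ra_j\sin\big((N+r-2j)\vartheta\big)$$
vanishes at $\theta_t$ for all $t\in I$. If the family dominates $X$, one may take $a_0\neq0$.
\end{prop}

\begin{proof}
Identify forms of degree $e$ in $h_1,h_2$ with polynomials of degree at most $e$ in a variable $z$, by setting $h_1=z+s$, $h_2=z-s$. Then $s\sigma-t\eta=2s(z-t)$, and the involution becomes $g(z)\mapsto(-1)^eg(-z)$. By Lemma \ref{lem:product} we can write
$$\int_\cU g=\sum_{t\in I}\gamma_tg(t),\qquad\mbox{with }\gamma_{-t}=(-1)^{e+1}\gamma_t.$$
The $\gamma_t$ are not all zero, since $\int_\cU h_1\sigma^{e-1}>0$.

Set $b_t:=\prod_{t'\in I\setminus\{t\}}(t-t')^{-1}$. If $\deg g\le T$, then $\sum b_tg(t)$ is the coefficient of $z^T$ in $g$. Let $R\neq0$ be the polynomial of degree at most $T$ such that
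$$\gamma_t(t+s)^N=b_tR(t)\quad\mbox{for all }t\in I.$$
Since $h_1^N=0$ on $\cU$, we have $\sum b_tR(t)t^k=0$ for $0\le k\le\iota-3$. This forces $\deg R\le r$, and we may write $R=\sum_{j=0}^r a_j(z+s)^j(z-s)^{r-j}$.

Replace $t$ by $-t$ and use $b_{-t}=(-1)^Tb_t$. We get $\gamma_t(t-s)^N=(-1)^rb_tR(-t)$, whence
$$(-1)^rR(-t)(t+s)^N=R(t)(t-s)^N.$$
As $t-s$ is the conjugate of $t+s$, this says that $F(\theta_t)=0$.

If $a_0=0$, then $R=(z+s)R_1$ with $\deg R_1\le r-1$, and
$$\int_\cU h_1^n\sigma^{\iota-2}=\sum_{t\in I} b_tR_1(t)(2t)^{\iota-2}=0.$$
For a dominating family this number is positive, so $a_0\neq0$ in that case. Finally, we pass to the real or the imaginary parts of the $a_j$.
\end{proof}

\begin{cor}\label{cor:tau}
For every integer $k$ with $2\le k\le N/2$,
$$\mu\tau>\frac{2k}{k+1}\,\iota-2k.$$
\end{cor}

\begin{proof}
Take for $T$ the largest integer of the right parity with $T\le\mu\tau$. If $r\geq N$, then $T\geq2\iota-2$ and we are done. So let $r<N$; then $F$ is not identically zero. We claim that $F$ has at most $k+r-1$ zeros in $(0,k\pi/N)$.

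Write $F=a\sin N\vartheta+b\cos N\vartheta$, where $a,b$ are forms of degree $r$ in $\cos\vartheta,\sin\vartheta$, and $b$ is odd in $\vartheta$. The claim is clear if $b=0$. Otherwise the even function $bF$ has at most $N+2r$ zeros modulo $\pi$, counted with multiplicity, and takes the value $(-1)^jb^2$ at $j\pi/N$. Each of the $N$ intervals between consecutive points $j\pi/N$ therefore contains a zero of $bF$ in its interior, or has a multiple zero as an endpoint. Count a zero at an endpoint with half its multiplicity in each adjacent interval. Then every interval accounts for at least one zero, so at most $2k+2r$ zeros lie in $(-k\pi/N,k\pi/N)$. Since $0$ is a multiple zero, the claim follows.

If $t\in I$ and $t\geq\mu\tau/k$, then $\tan\theta_t\le k\tan\theta\le k\tan(\pi/N)$, so $\theta_t<k\pi/N$. There are more than $(T-\mu\tau/k)/2$ such values of $t$. Hence $T-\mu\tau/k<2(k+T+1-\iota)$, and we conclude using $T\le\mu\tau$.
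\end{proof}

\section{Bundles with nef anticanonical projectivization}\label{sec:nef}

In this section we prove Theorem \ref{thm:nef}. Thus $N\geq5$ and $\tau=i$.

\subsection{Proof of Theorem \ref{thm:nef} (1)}
Rational curves of minimal degree form unsplit families. For such a family, Corollary \ref{cor:tau} with $k=2$ reads $\iota>\frac43\iota-4$, that is, $\iota<12$. \qed

\subsection{Proof of Theorem \ref{thm:nef} (2)}
Suppose that $X$ contains a line and that $i-c_1$ is odd. Let $T\le i-1$ be the largest gap of $\cE$ on lines, let $C$ be a minimal section over a line of gap $T$, and set $\theta_t=\arg(t+\sqrt\Delta)$.

\smallskip
\noindent{\it Step 1: a divisor swept out by minimal sections.}
A degeneration of $C$ would consist of fibers of $\pi$ and a section of smaller $\xi$-degree over a line. So $C$ moves in an unsplit family, of dimension at least $N-3+i-T$. Its evaluation morphism is finite, by \cite[II.4.21]{K1} and Lemma \ref{lem:arg}(1). Hence $i-T\le2$, and so $T=i-1$. A subfamily $u:\cU\to\cM$ with $\dim\cM=N-2$ sweeps out a prime divisor $V\subset Y$.

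The class $D:=\xi+TH=A-H$ is trivial on $C$, so on $\cU$ it is the pull-back of a class $D_0$ on $\cM$. Pushing \eqref{eq:quad} forward, we obtain $2TD_0=(T^2-\Delta)u_*H^2$. The right hand side is nef and nonzero. Therefore $T>0$, $D$ is nef on $V$, and $D^{N-1}V=0$.

Let $\theta_V\in[0,\pi)$ be the argument of $V$. Then $\sin(\theta_V+k\theta_T)\geq0$ for $k\le N-1$, with equality for $k=N-1$. Thus
\begin{equation}\label{eq:V}
\theta_V+(N-1)\theta_T=\pi.
\end{equation}

\smallskip
\noindent{\it Step 2: the index is at least $N-2$.}
We claim that
\begin{equation}\label{eq:S}
(N-2)\theta+2\theta_T\geq\pi.
\end{equation}
Since $\theta_T>\theta$, this is clear if $N\theta=\pi$. Otherwise let $S$ be as in Lemma \ref{lem:arg}(3). Intersection with $S$ is a nonzero linear form on polynomials of degree $N-2$ in $\xi,H$. It vanishes on $A^{N-2}$ and is nonnegative on $H^{N-2}$. So $S\cdot\alpha$ has the sign of $\sin((N-2)\theta-\arg\alpha)$. Now $D$ is negative on the curves covering $S$, so $S\not\subset V$ and $S\cdot VD^{N-3}\geq0$. By \eqref{eq:V} the argument of $VD^{N-3}$ is $\pi-2\theta_T$, which proves \eqref{eq:S}.

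From \eqref{eq:V} and \eqref{eq:S} we get $\pi/N<\theta_T\le\pi/(N-1)$ and $\theta_T-\theta\le\theta_T/(N-2)$. Since $\tan\theta/\tan\theta_T=1-1/i$ and $N\geq5$,
$$i=\frac{\cos\theta\sin\theta_T}{\sin(\theta_T-\theta)}\geq(N-2)\Big(1-\frac{\pi^2}{2N^2}-\frac{\pi^2}{6(N-1)^2}\Big)>N-3.$$

\smallskip
\noindent{\it Step 3: conclusion.}
Now $i>N/2$, so $X$ is covered by lines. Proposition \ref{prop:F}, with $r=1$, provides
$$F=a_0\sin(N+1)\vartheta+a_1\sin(N-1)\vartheta,\qquad a_0\neq0,$$
vanishing at all the $\theta_t$. In particular $\theta_T<\pi/(N-1)$. The function $F$ is a combination of $\cos\vartheta\sin N\vartheta$ and $\sin\vartheta\cos N\vartheta$. Moreover $\tan\vartheta\cot N\vartheta$ is strictly decreasing on $(\pi/N,2\pi/N)$, since its derivative has the sign of $\sin2N\vartheta-N\sin2\vartheta$. So $\theta_T$ is the only zero of $F$ in this interval. If $T\geq3$, it follows that
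$$\tan\frac{2\pi}N\le\tan\theta_{T-2}\le\min\Big\{\frac{T+1}{T-2}\tan\frac\pi N,\ \frac T{T-2}\tan\frac\pi{N-1}\Big\}.$$
The first bound excludes $T\geq5$. The second excludes $(N,T)=(5,3)$, $(5,4)$, $(6,4)$, $(7,4)$. As $T\geq N-3$, we are left with $(N,T)=(5,2)$ and $(6,3)$.

In these two cases $X$ is a del Pezzo manifold, so $H_X^n\le5$ by \cite{Fu}. Normalize $\cE$ so that $c_1\in\{0,-1\}$ and write $c_2(\cE)=mH_X^2$. Then $m^2H_X^n=c_2(\cE)^2H_X^{n-4}$ is an integer, hence so is $2m$. However, $m=\tan^2\theta_T\in(\frac12,1)$ in the first case, and $m=(1+9\tan^2\theta_T)/4\in(1,\frac32)$ in the second. \qed

\subsection{Proof of Theorem \ref{thm:nef} (3)}
By Lemma \ref{lem:arg}, $A$ is big if $N\geq7$. So we assume that $N\geq6$ and that $A$ is big, and look for a contradiction. Normalize $\cE$ so that $c_1\in\{0,-1\}$. The integer $\Delta$ is congruent to $c_1^2$ modulo $4$, and
$$0<-\Delta<i^2\tan^2(\pi/N)\le12\,i^2/N^2.$$
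Hence $-\Delta\in\{3,4,7,8,11\}$ and $i>N/2$, so that $X$ is covered by lines. By parts (1) and (2), $4\le i\le11$ and $i\equiv\Delta$ modulo $2$. Three cases violate the integrality conditions imposed by Riemann--Roch:
\begin{itemize}
\item If $\Delta=-11$, then $i=N$ and $X=\P^n$. But $c_1c_2=-3$ is odd, against Schwarzenberger's condition.
\item If $\Delta=-8$, then $i\geq N-1$, because $i\tan\frac\pi{i+2}<\sqrt8$ for $i\le11$. So $X$ is $\P^n$ or $\Q^n$, and there is a linear morphism $\Q^5\to X$. The pull-back of $\cE(-2)$ has Euler characteristic $1/2$.
\item If $i=4$, then $\Delta=-4$ and $X$ is a del Pezzo fivefold. Then $\chi(\cE(-1))=H_X^5/6-1$, with $H_X^5\le5$.
\end{itemize}

We may thus assume that $-\Delta\in\{3,4,7\}$ and $i\geq5$. Apply Proposition \ref{prop:F} to lines, with $T=i$ and $r=2$, and write
$$F=(\alpha\cos2\vartheta+\beta)\sin N\vartheta+\gamma\sin2\vartheta\cos N\vartheta.$$

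Suppose that $\gamma=0$. Then $\sin N\theta_t=0$ for all positive $t\in I$, with at most one exception. This requires $4\cos^2\theta_t=4t^2/(t^2-\Delta)$ to be an integer, which happens only for $(\Delta,t)=(-3,1),(-3,3),(-4,2)$. Hence $\Delta=-3$, $i=5$ and $N=6$, so $X=\Q^5$. A direct computation gives $LA^4H<0$, so $H^0(\cE)=0$. Then $\cE$ is stable with $c_1=-1$, $c_2=1$, that is, a Cayley bundle \cite{O}. This makes $A$ ample, a contradiction.

So $\gamma\neq0$. For positive $t\in I$ we then have $\sin N\theta_t\neq0$, and $F(\theta_t)=0$ says that $t\cot N\theta_t$ is an affine function of $t^2$. Set
$$\zeta_t:=\frac{t+\sqrt\Delta}{t-\sqrt\Delta},\qquad\Phi(t):=t\,\frac{\zeta_t^N+1}{\zeta_t^N-1}=-\sqrt{-1}\,t\cot N\theta_t.$$
According to the parity of $\Delta$, we obtain
$$2\Phi(1)-3\Phi(3)+\Phi(5)=0\qquad\mbox{or}\qquad5\Phi(2)-8\Phi(4)+3\Phi(6)=0.$$
If $\zeta_t$ is not a unit at a prime $\mathfrak l$ of $\Q(\sqrt\Delta)$, then $\Phi(t)\equiv\pm t$ modulo $\mathfrak l^N$.
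\begin{itemize}
\item For $\Delta=-7$ this applies to $t=1,3,5$ and $\mathfrak l\mid2$. So $2^N$ divides one of the numbers $\pm2\pm9\pm5$.
\item For $\Delta=-4$ it applies to $t=4,6$ and $\mathfrak l\mid5$, while $\Phi(2)\in\{0,\pm2\sqrt{-1}\}$. So $\mathfrak l^N$ divides one of the numbers $5\Phi(2)\pm32\pm18$, which are nonzero of norm at most $2600$.
\item For $\Delta=-3$ it applies to $t=5$ and $\mathfrak l\mid7$. As $\theta_1=\pi/3$ and $\theta_3=\pi/6$, the number $m:=\sqrt{-3}\,(3\Phi(3)-2\Phi(1))$ is an integer with $|m|\le29$. So $\mathfrak l^N$ divides one of the numbers $m\pm5\sqrt{-3}$, which are nonzero of norm at most $916$.
\end{itemize}
None of this is possible for $N\geq6$. \qed

\subsection{Proof of Theorem \ref{thm:nef} (4)}
Suppose that $b_4(X)=1$ and $N\geq31$. Then $A$ is big. Let $g:Y\to W$ be the anticanonical contraction, so that $W$ has canonical Gorenstein singularities and $A=g^*A_W$, with $A_W=-K_W$ ample. We will bound the degree of the exceptional locus from above by a polynomial in $N$, and from below by means of $\ell_{N-2}$.

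\smallskip
\noindent{\it Step 1: the upper bound.}
We use Koll\'ar's version of the theorem of Angehrn and Siu \cite[Theorem 5.8]{K2}. It implies that, if $B$ is an ample Cartier divisor on a projective Gorenstein klt variety $W$ of dimension $N$, then $K_W+aB$ is free for $a>\binom{N+1}2$. Thus $\binom{N+1}2A_W$ is free. By Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity (\cite[Example 1.8.22]{L}), $mA_W$ is very ample for $m:=(N+1)\binom{N+1}2$.

The Jacobian determinant of $N+1$ sections of $mA$ is a section of $K_Y+(N+1)mA=kA$, where
$$k:=(N+1)m-1<N(N+1)^3/2.$$
These determinants span a linear system whose base locus is, as a set, the exceptional locus of $g$.

If this locus contains a prime divisor $E$, then $kA-E$ is effective, and we let $S$ be the class $EA$. If not, we let $S$ be the subvariety of Lemma \ref{lem:arg}(3). It is then a component of the intersection of two general members of the system, so $k^2A^2-S$ is effective. In both cases $S\in H^4(Y,\Z)$ is not torsion, and
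$$SA^{N-2}=0,\qquad0\le SH^{N-2}\le k^2A^2H^{N-2}=4ik^2H_X^n.$$

\smallskip
\noindent{\it Step 2: the lower bound.}
Let $d$ be the positive integer such that $H_X^2/d$ generates $H^4(X,\Z)$ modulo torsion. Then $S$ is an integral combination of $LH$ and $H^2/d$, and so
$$2dS=jd\,AH-cH^2,\qquad j,c\in\Z,\quad0\le j\le4ik^2.$$
By \eqref{eq:P}, the equality $SA^{N-2}=0$ reads $2ijdP_{N-1}(x)=cP_{N-2}(x)$. Since $P_{N-2}(x)\neq0$ and $S\neq0$, we have $j\neq0$. Clearing denominators, we see that $\ell_{N-2}$ divides $2ijd\,\ell_{N-1}$, and hence $2ijd$. By Lemma \ref{lem:lehmer},
$$\Big(\frac N{2\pi}\Big)^{N-4}<\ell_{N-2}\le8i^2dk^2.$$

The degree bound for Fano manifolds of Picard number one \cite[V.2.2]{K1} gives
$$(i^2d)^{\lfloor n/2\rfloor}\le(-K_X)^n\le(n(n+1))^n.$$
So $i^2d<N^{4+4/(N-2)}<2N^4$, and altogether
$$\Big(\frac N{2\pi}\Big)^{N-4}<4N^6(N+1)^6<5N^{12}.$$
For $N=31$ the logarithm of the left hand side exceeds $43.09$, while that of $5N^{12}$ is less than $42.82$. Their difference increases with $N$, so we have a contradiction. \qed

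\end{document}
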